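\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Baut}{\mathrm{Baut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\dder}{\mathcal{D}\mathrm{er}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The Derivation Model for Fibrewise Self-Equivalences]
{A Direct Proof of the Derivation Model for the Classifying Space of Fibrewise Self-Equivalences}
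\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p \colon E \to B$ be a fibration of simply connected CW complexes whose base and fibre are finite. Buijs and Smith proved that the derivations of a relative minimal model of $p$ form a Quillen model for the classifying space $\Baut_1(p)$. We give a short proof from textbook rational homotopy theory. An induction on generators shows that the relative minimal models of $p$ fit together into a contractible space, and this space serves as the universal principal fibration for $\aut_1(p)$ up to rationalization. Sullivan's model for the classifying space of the fibre is not assumed; it is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a fibration $p \colon E \to B$ with fibre $F$, the role of the gauge group of a principal bundle is played by the monoid of self-equivalences of $E$ over $B$. Write $\aut_1(p)$ for its identity component and $\Baut_1(p)$ for the Dold--Lashof classifying space \cite{DL}. The rational homotopy type of $\Baut_1(p)$ varies with $p$, even when $F$ and $B$ are fixed. F\'elix, Lupton and Smith \cite{FLS} computed its homotopy Lie algebra in terms of derivations. Buijs and Smith \cite{BS} then showed that the same derivations determine the whole rational homotopy type. Our purpose is to give a simpler proof of their theorem.

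Let $\cB, d_B \to \cB \otimes \Lambda W, D$ be a relative minimal model of $p$ over a differential graded (DG) algebra model $\cB$ of $B$. The derivations of $\cB \otimes \Lambda W$ that vanish on $\cB$ form a DG Lie algebra $\Der_\cB(\cB \otimes \Lambda W)$ under the commutator, with differential $\cD = [D, -]$. A derivation has degree $n$ if it lowers degrees by $n$. We write $\dder_\cB(\cB \otimes \Lambda W)$ for the DG Lie subalgebra spanned by the cycles of degree $1$ and all elements of degree $\geq 2$.

A positively graded DG Lie algebra $L$ is a \emph{Quillen model} for a simply connected space $Z$ if there is a quasi-isomorphism $\CC^*(L) \to A_{\mathrm{PL}}(Z)$. Here $\CC^*(L)$ is the dual of the Chevalley--Eilenberg coalgebra $\CC_*(L) = \Lambda sL$ \cite[Sec.23]{FHT}. We do not require $L$ to be of finite type, since derivation algebras need not be so when $\dim W = \infty$.

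\begin{introthm}[Buijs--Smith]\label{thm:main}
Let $F \to E \xrightarrow{p} B$ be a fibration of simply connected CW complexes of finite type, with $B$ and $F$ finite. Then $\Baut_1(p)$ has Quillen model $\dder_\cB(\cB \otimes \Lambda W), \cD$.
\end{introthm}

The proof in \cite{BS} passes through the classifying map $h \colon B \to \Baut_1(F)$. It combines three theorems: the description of $\Baut_1(p)$ as the universal cover of $\map(B, \Baut_1(F); h)$ \cite{BHMP}, Sullivan's model for $\Baut_1(F)$ as established in \cite{Ta, Gat}, and a Lie model for function spaces \cite{BFM}. One must then match a model of $h$ with the differential $D$, using Tanr\'e's classification of algebraic fibrations, and compare two DG Lie algebras. Berglund's later models for bundle automorphisms \cite{Be1} also take a model of the classifying map as input.

When $B$ is a point, Theorem \ref{thm:main} is Sullivan's theorem \cite[Sec.11]{Su}. The most direct earlier approach we know to that case exponentiates the derivations to a simplicial group acting on a realization of the model (see \cite[Sec.3]{Be2} and \cite{BZ}). One shows that this group is equivalent to the rationalized monoid by computing the homotopy groups of both in terms of derivations, and one proves a delooping theorem for the group \cite{Be3}. A fibrewise version would require the corresponding computation of homotopy groups in \cite{FLS}.

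The proof below uses none of these results. It involves no classifying map, no exponential group and no identification of homotopy groups with derivations. An $n$-simplex of the realization $X$ of the derivation algebra is a deformation of $D$ with coefficients in forms on $\Delta^n$. We consider the space $Y$ of such deformations \emph{together with} a model map to the forms on $\Delta^n \times E$. The monoid $\aut_1(p)$ acts on the model maps, and the fibre of $Y \to X$ is its rationalization. The theorem thus comes down to one statement: $Y$ is contractible. This is proved in the way minimal models are constructed, one generator at a time.

Several ideas here are classical. Treating fibrations as deformations of a differential goes back to Sullivan \cite{Su} and Schlessinger--Stasheff \cite{SS}. The space $X$ is the Maurer--Cartan space of Hinich \cite{Hi} and Getzler \cite{Ge}. Recognizing a classifying space by a contractible total space is the method of \cite{DL, May}. A related simplicial set of $C_\infty$-models of a manifold was used by Matsuyuki \cite{Mat} to define characteristic classes. What we add is the direct proof that $Y$ is contractible, and its use in place of the machinery above.

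Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:finite} we note that the argument works under a weaker finiteness hypothesis. Our reference for rational homotopy theory is \cite{FHT}.

\section{A Contractible Space of Models for $p$}\label{sec:proof}

We work with compactly generated spaces, and regard a space as a simplicial set through its singular complex. Write $A = A_{\mathrm{PL}}$ and $\Omega_n = A(\Delta^n)$. Recall that $\Omega_n$ vanishes in degrees $> n$ and that $A$ takes inclusions of simplicial sets to surjections. The realization of a DG algebra $C$ is the simplicial set $\langle C \rangle$ of DG algebra maps $C \to \Omega_\bullet$. Maps $K \to \langle C \rangle$ correspond bijectively to DG algebra maps $C \to A(K)$.

Besides the basic properties of relative Sullivan algebras \cite[Secs.14, 15]{FHT}, we need three standard facts.

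\begin{proposition}[Sullivan; see {\cite[Sec.17]{FHT}, \cite{BG}}]\label{pro:Sull}
Let $C = \Lambda U$ be a Sullivan algebra with $U = U^{\geq 2}$ of finite type. Then $\langle C \rangle$ is a simply connected rational Kan complex and $C \to A\langle C \rangle$ is a quasi-isomorphism. In particular, for $K$ simply connected, the adjoint $K \to \langle C \rangle$ of a quasi-isomorphism $C \to A(K)$ is a rationalization. Further, $\langle - \rangle$ takes relative Sullivan algebras to Kan fibrations. \qed
\end{proposition}

\begin{proposition}[{\cite[Cor.II.2.6, Th.II.3.11]{HMR}}]\label{pro:HMR}
Let $K$ have the homotopy type of a finite connected complex, and let $\ell \colon Z \to Z'$ be a rationalization of simply connected spaces. For each $g \colon K \to Z$, the map $\ell_* \colon \map(K, Z; g) \to \map(K, Z'; \ell g)$ is a rationalization of nilpotent spaces. \qed
\end{proposition}

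\begin{proposition}[{\cite[Sec.7]{May}}]\label{pro:May}
Let $G$ be a connected, well-pointed topological monoid acting on the right of a space $Y$. The projections of bar constructions
$$\rB(Y, G, G) \to \rB(Y, G, *) \quad \text{and} \quad \rB(Y, G, *) \to \rB G$$
are quasifibrations with fibres $G$ and $Y$, respectively. The action induces a homotopy equivalence $\rB(Y, G, G) \to Y$. \qed
\end{proposition}

Now let $p$ be as in Theorem \ref{thm:main}. Then $E$ has the homotopy type of a finite complex, being simply connected with finitely generated total homology. Until the last step of the proof we take $\cB$ to be the minimal model $\Lambda V$ of $B$. Put
$$M = \Lambda V \otimes \Lambda W, \qquad M_{<k} = \Lambda V \otimes \Lambda (W^{<k}), \qquad L = \dder_{\Lambda V}(M).$$
The relative minimal model comes with a quasi-isomorphism $m \colon M \to A(E)$ extending the composite $\Lambda V \to A(B) \to A(E)$. The spaces $V$ and $W$ are of finite type and lie in degrees $\geq 2$, so minimality gives $D(W^k) \subseteq M_{<k}$.

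An element $\alpha \otimes \theta$ of $\Omega_n \otimes L$ acts on $\Omega_n \otimes M$ as the derivation $\beta \otimes x \mapsto (-1)^{|\theta||\beta|} \alpha\beta \otimes \theta(x)$. Let $X_n$ be the set of derivations of $\Omega_n \otimes M$ of the form
\begin{equation}\label{eq:nabla}
\nabla = d + D + \tau, \qquad \tau \in \bigoplus_{j \geq 2} \Omega_n^j \otimes L_{j-1},
\end{equation}
that satisfy $\nabla^2 = 0$. Here $d$ is the differential on forms. Pulling back forms makes $X$ a simplicial set.

\begin{lemma}\label{lem:X}
The simplicial set $X$ is a simply connected Kan complex, and there is a quasi-isomorphism $\CC^*(L) \to A(X)$.
\end{lemma}

\begin{proof}
Both $X_0$ and $X_1$ are points, so $X$ is simply connected. The equation $\nabla^2 = 0$ is the Maurer--Cartan equation $(d + \cD)\tau + \frac12 [\tau, \tau] = 0$. A finitely generated DG Lie subalgebra $L' \subseteq L$ is of finite type, since $L$ is positively graded. By the definition of the differential in $\CC^*(L')$, the solutions $\tau \in \Omega_n \otimes L'$ are the DG algebra maps $\CC^*(L') \to \Omega_n$ (cf.\ \cite[Pro.1.1]{Ge}).

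Thus $X$ is the directed union of the Kan complexes $\langle \CC^*(L') \rangle$, just as $\CC_*(L)$ is the directed union of the $\CC_*(L')$. The quasi-isomorphisms $\CC^*(L') \to A\langle \CC^*(L') \rangle$ of Proposition \ref{pro:Sull} have as inverse limit a map $\CC^*(L) \to A(X)$. It is a quasi-isomorphism because, on both sides, cohomology is dual to homology and homology commutes with directed unions.
\end{proof}

Next, consider the simplicial set whose $n$-simplices are the pairs $(\nabla, f)$, where $\nabla \in X_n$ and
$$f \colon (\Omega_n \otimes M, \nabla) \to A(\Delta^n \times E)$$
is a DG algebra map satisfying
\begin{equation}\label{eq:base}
f(\alpha \otimes b) = \alpha \cdot m(b) \qquad \text{for } \alpha \in \Omega_n,\ b \in \Lambda V.
\end{equation}
We suppress pullbacks along the two projections of $\Delta^n \times E$. The simplicial operators act by pulling back $\nabla$ and the forms $f(w)$, $w \in W$. Define $Y$ to be the component of the vertex $(D, m)$.

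For a subcomplex $K \subseteq \Delta^n$, a map $K \to Y$ gives a pair of the same kind, with $A(K)$ and $A(K \times E)$ in place of $\Omega_n$ and $A(\Delta^n \times E)$. An edge of $Y$ has $\tau = 0$, so its two ends induce the same map $H(M) \to H^*(E; \Q)$. Hence $f$ is a quasi-isomorphism for every vertex $(D, f)$ of $Y$.

An $n$-simplex $g$ of $\aut_1(p)$ defines a self-map of $\Delta^n \times E$ over $\Delta^n \times B$. So $(\nabla, f) \cdot g = (\nabla, g^* f)$ defines a right action of the connected monoid $\aut_1(p)$ on $Y$. The projection $\pi \colon Y \to X$ is invariant under this action. Let $T$ be its fibre over the unique vertex.

\begin{lemma}\label{lem:fib}
The map $\pi \colon Y \to X$ is a Kan fibration. The orbit map $\aut_1(p) \to T$, $g \mapsto (D, m) \cdot g$, induces an isomorphism of rationalized homotopy groups in each degree $\geq 1$.
\end{lemma}

\begin{proof}
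Let $\nabla \in X_n$. Elements of $L$ lower degrees, so $\nabla(W^k) \subseteq \Omega_n \otimes M_{<k}$. Thus $(\Omega_n \otimes M, \nabla)$ is a relative Sullivan algebra over $\Omega_n \otimes \Lambda V$. Extending a lift of $\nabla$ from a horn $K$ to $\Delta^n$ means finding a diagonal in the square
$$\xymatrix{
\Omega_n \otimes \Lambda V \ar[r] \ar[d] & A(\Delta^n \times E) \ar@{->>}[d]^{\simeq} \\
(\Omega_n \otimes M, \nabla) \ar[r] \ar@{-->}[ur] & A(K \times E).}$$
One exists by the lifting lemma \cite[Lem.14.4]{FHT}.

For the second claim we argue as in \cite[Sec.2]{FLS}. The adjoints of the model maps are rationalizations $E \to \langle M \rangle$ and $B \to \langle \Lambda V \rangle$. They induce a map of fibre sequences
$$\xymatrix{
\map_B(E, E) \ar[r] \ar[d] & \map(E, E) \ar[r] \ar[d] & \map(E, B) \ar[d] \\
T' \ar[r] & \map(E, \langle M \rangle) \ar[r] & \map(E, \langle \Lambda V \rangle),}$$
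based at the identity of $E$ and its images. By adjunction, an $n$-simplex of the fibre $T'$ is a DG algebra map $M \to A(\Delta^n \times E)$ that agrees with $m$ on $\Lambda V$. This is the same as a pair $(d + D, f)$ satisfying (\ref{eq:base}). So $T'$ and $T$ have the same base component, and the left-hand arrow restricts to the orbit map on $\aut_1(p)$. The components of the fibres are nilpotent \cite[Th.II.2.2]{HMR}, and rationalization of nilpotent groups is exact. The claim follows from Proposition \ref{pro:HMR} and the five lemma.
\end{proof}

We now fill spheres in $Y$. Fix $n \geq 2$, and let $I \subseteq \Omega_n$ be the ideal of forms vanishing on $\partial\Delta^n$. Then $H(I) = H^*(\Delta^n, \partial\Delta^n; \Q)$ is spanned by the class of $\omega = dt_1 \cdots dt_n$. In (\ref{eq:nabla}) only finitely many forms may occur, all of degree $\geq 2$. We ensure this by choosing the coefficients in advance.

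\begin{lemma}\label{lem:R}
Let $S \subseteq A^{\geq 2}(\partial\Delta^n)$ be a finite-dimensional graded subspace. There is a finite-dimensional DG subalgebra $R = \Q \oplus R^{\geq 2}$ of $\Omega_n$ whose image in $A(\partial\Delta^n)$ contains $S$, and for which the inclusion of $J = R \cap I$ in $I$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
If $n = 2$ then $S = 0$ and we take $R = \Q \oplus \Q\omega$. Let $n \geq 3$. Any finite set of forms of degree $\geq 2$ generates a finite-dimensional DG subalgebra of $\Omega_n$. Start with the one generated by $\omega$ and extensions of a basis of $S$. Then $J^{\leq 2} = 0$ and $H(J) \to H(I)$ is onto.

For $j = 3, \ldots, n$ in turn, represent a basis of the kernel of $H^j(J) \to H^j(I)$ by cocycles $dy_i$ with $y_i \in I^{j-1}$, and adjoin the $y_i$ to $R$. The new products have degree $> j$, so in degrees $\leq j$ this adds only the span of the $y_i$ to $R$ and to $J$. It therefore kills the kernel in degree $j$ and leaves $H^{<j}(J)$ unchanged.
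\end{proof}

The following is the heart of the proof.

\begin{theorem}\label{thm:Y}
The Kan complex $Y$ is contractible.
\end{theorem}

\begin{proof}
Since $Y$ is connected, it suffices to extend each map $(\nabla', f') \colon \partial\Delta^n \to Y$ with $n \geq 2$ over $\Delta^n$. Choose $R$ and $J$ by Lemma \ref{lem:R}, with $S$ spanned by the finitely many forms occurring in $\nabla'$. By induction on $k$, we construct a differential $\nabla$ on $R \otimes M_{<k}$ and a DG algebra map
$$f \colon (R \otimes M_{<k}, \nabla) \to A(\Delta^n \times E)$$
that restrict to $\nabla'$ and $f'$ over $\partial\Delta^n$. On $R \otimes M_{<2} = R \otimes \Lambda V$ we take $\nabla = d + D$ and define $f$ by (\ref{eq:base}).

Suppose $\nabla$ and $f$ are defined on $R \otimes N$, where $N = M_{<k}$. Since $\nabla$ restricts to $\nabla'$ and $R = \Q \oplus R^{\geq 2}$, we have
\begin{equation}\label{eq:cong}
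\nabla x - Dx \in R^{\geq 2} \otimes N \qquad \text{for } x \in N.
\end{equation}
Let $I_E \subseteq A(\Delta^n \times E)$ be the ideal of forms vanishing on $\partial\Delta^n \times E$. We claim that
\begin{equation}\label{eq:claim}
f_* \colon H^i(J \otimes N) \to H^i(I_E) \ \text{ is }
\begin{cases}
\text{surjective} & \text{for } i = k+1, \\
\text{injective} & \text{for } i = k+2.
\end{cases}
\end{equation}
For each of the DG $R$-modules $P = \Q, \Omega_n, I, J$, give $P \otimes N = P \otimes_R (R \otimes N)$ the differential induced by $\nabla$. We have a commutative diagram
$$\xymatrix{
N \ar[d] & \Omega_n \otimes N \ar[l] \ar[r]^-{\omega \cdot} \ar[d] & I \otimes N \ar[d] & J \otimes N \ar[l] \ar[d] \\
A(E) & A(\Delta^n \times E) \ar[l] \ar[r]^-{\omega \cdot} & I_E \ar@{=}[r] & I_E.}$$
The vertical maps are induced by $f$, and the two horizontal maps on the left are restriction to a vertex. All horizontal maps are quasi-isomorphisms, the middle ones of degree $n$. For the bottom row this is the K\"unneth theorem. For the top row, filter $P \otimes N$ by degree in $P$. This filtration is finite, and by (\ref{eq:cong}) its spectral sequence has $E_2 = H(P) \otimes H(N)$.

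The left vertical map is the inclusion $N \subseteq M$ followed by the quasi-isomorphism belonging to a vertex of $Y$. As $M/N$ lies in degrees $\geq k$, this map is surjective on $H^{\leq k-1}$ and injective on $H^{\leq k}$. So the right vertical map is surjective on $H^{\leq k+n-1}$ and injective on $H^{\leq k+n}$. Since $n \geq 2$, this proves (\ref{eq:claim}).

Now let $w$ be an element of a basis of $W^k$. We have $\nabla' w \in (\Q \oplus S) \otimes N$. We may thus choose
$$x \in (R \otimes N)^{k+1} \quad \text{and} \quad a \in A^k(\Delta^n \times E)$$
restricting to $\nabla' w$ and $f'(w)$ over $\partial\Delta^n$. Because $\nabla'\nabla' w = 0$ and $f'(\nabla' w) = df'(w)$, we get
$$\nabla x \in J \otimes N \quad \text{and} \quad f(x) - da \in I_E.$$
The cocycle $\nabla x$ has image $f(\nabla x) = d(f(x) - da)$, which is exact in $I_E$. By the injectivity in (\ref{eq:claim}), $\nabla x = \nabla y$ for some $y \in J \otimes N$. Replacing $x$ by $x - y$, we may assume $\nabla x = 0$. Then $f(x) - da$ is a cocycle of $I_E$. By the surjectivity in (\ref{eq:claim}),
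$$f(x) - da = f(z) + db$$
for some cocycle $z \in J \otimes N$ and some $b \in I_E$. Set
$$\nabla w = x - z, \qquad f(w) = a + b.$$
Then $\nabla^2 w = 0$ and $f(\nabla w) = df(w)$, and the restrictions over $\partial\Delta^n$ are $\nabla' w$ and $f'(w)$. This completes the induction.

We now have $\nabla$ and $f$ on all of $R \otimes M$. Let $r_1, \ldots, r_s$ be a homogeneous basis of $R^{\geq 2}$. By (\ref{eq:cong}),
$$\nabla = d + D + \sum_{i=1}^s r_i \otimes \theta_i$$
with $\theta_i \in \Der_{\Lambda V}(M)$ of degree $|r_i| - 1 \geq 1$. The part of $\nabla^2 = 0$ of form degree $2$ says that $\cD\theta_i = 0$ whenever $|r_i| = 2$. So every $\theta_i$ lies in $L$. Extending scalars from $R$ to $\Omega_n$ gives the required $n$-simplex of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the geometric realization of the singular complex of $\aut_1(p)$. It maps to $\aut_1(p)$ by a multiplicative weak equivalence, so $\rB G$ is weakly equivalent to $\Baut_1(p)$. The monoid $G$ acts on $|Y|$ and $|\pi|$ is invariant. We obtain a map of quasifibrations
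$$\xymatrix{
G \ar[r] \ar[d] & \rB(|Y|, G, G) \ar[r] \ar[d]^{\simeq} & \rB(|Y|, G, *) \ar[d] \\
|T| \ar[r] & |Y| \ar[r] & |X|}$$
that is the orbit map on fibres. Both total spaces are contractible by Theorem \ref{thm:Y}, and both bases are simply connected. By Lemma \ref{lem:fib}, the right-hand map is an isomorphism on rational homotopy groups, and hence on rational cohomology.

Contractibility of $Y$ and Proposition \ref{pro:May} also show that $\rB(|Y|, G, *) \to \rB G$ is a weak equivalence. As $X$ is a Kan complex, we get a simplicial map $\Baut_1(p) \to X$ inducing an isomorphism on rational cohomology. With Lemma \ref{lem:X}, this gives quasi-isomorphisms
\begin{equation}\label{eq:model}
\CC^*(L) \to A(X) \to A(\Baut_1(p)),
\end{equation}
which proves the theorem for $\cB = \Lambda V$.

Any other model $\cB$ of $B$, for instance a finite-dimensional one, receives a quasi-isomorphism from $\Lambda V$. The relative minimal model of $p$ over $\cB$ is, up to isomorphism, $M' = \cB \otimes_{\Lambda V} M$, and $M \to M'$ is a quasi-isomorphism \cite[Sec.14]{FHT}. Extension of scalars is a map of DG Lie algebras $\Der_{\Lambda V}(M) \to \Der_\cB(M')$. Filter both sides by the subcomplexes of derivations vanishing on $W^{<k}$. The filtrations are complete, and on successive quotients we have the quasi-isomorphisms $\Hom(W^k, M) \to \Hom(W^k, M')$. So the map is a quasi-isomorphism, and so is its truncation $L \to \dder_\cB(M')$. Filtering $\CC_*$ by word length shows that $\CC^*(\dder_\cB(M')) \to \CC^*(L)$ is a quasi-isomorphism. Composing with (\ref{eq:model}) finishes the proof.
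\end{proof}

\section{Fibrations with finite total space}\label{sec:finite}

The finiteness of $B$ and $F$ was used only to apply Proposition \ref{pro:HMR} with $K = E$. The same proof therefore gives the following.

\begin{corollary}\label{cor:finite}
Let $F \to E \xrightarrow{p} B$ be a fibration of spaces having the homotopy types of simply connected CW complexes of finite type. If $E$ has the homotopy type of a finite complex, then $\dder_\cB(\cB \otimes \Lambda W), \cD$ is a Quillen model for $\Baut_1(p)$. \qed
\end{corollary}

\begin{example}
Taking $B$ to be a point gives Sullivan's model $\dder(\Lambda W)$ for $\Baut_1(F)$. At the other extreme, let $p$ be the Moore path fibration over a $2$-connected complex $B$ of finite type. Concatenation of paths is a multiplicative equivalence $\Omega B \to \aut_1(p)$ \cite[Sec.2]{FLS}. In this case Corollary \ref{cor:finite} says that $\dder_\cB(\cB \otimes \Lambda W)$ is a Quillen model for $B$ itself.
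\end{example}

\end{document}
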